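# Anomalous scaling of a passive scalar in a flow with finite correlation time and arbitrary small-scale anisotropy: two-loop approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field theoretic renormalization group and the operator product expansion are applied to a passive scalar in a Gaussian solenoidal flow with finite correlation time and arbitrary small-scale anisotropy. The matrix of critical dimensions, previously known for anisotropic flows at one loop, is obtained at two loops for all orders of the structure functions and all space dimensions. It is a third-order differential operator whose coefficients are explicit convergent integrals. Its kernel is elementary in the rapid-change and frozen regimes. For the standard uniaxial model in three dimensions, the two-loop terms of the leading exponents are evaluated at weak anisotropy. Two further effects appear at two loops. An axisymmetric anisotropy without mirror planes can weaken the anomalous scaling of every even order above the second. In a chiral planar flow, the leading exponent of the third-order structure function is complex for every correlation time.

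## I. Introduction

A scalar advected by a Gaussian flow is the simplest turbulent system in which anomalous exponents can be calculated [1]. In the renormalization group (RG) approach they are the critical dimensions of operators built from scalar gradients [2]. For isotropic flows they are known to three loops in the rapid-change model [3], and to two loops when the correlation time is finite [4,5]. Helicity has also been included at two loops [6]. The first-order exponents of isotropic frozen flows have recently been established rigorously [7].

Less is known when the velocity is anisotropic at all scales. Adzhemyan, Antonov, Hnatich and Novikov found the one-loop exponents of the rapid-change model with uniaxial anisotropy [8]. Jurčišinová and Jurčišin extended this result to finite correlation time [9]. They checked numerically that the fixed points remain stable and that the dimensions are real up to the seventh order. They also asked whether complex dimensions or logarithms could occur.

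Extensions to compressible and Navier–Stokes flows are again at one loop [10]. Unidirectional shear flows can be treated exactly, but there the scalar has no anomalous scaling and a vector field has logarithms [11]. To our knowledge, no two-loop anomalous exponent of a scalar has been obtained with small-scale anisotropy.

The main aim of this paper is to carry out that calculation, without restricting the form or strength of the anisotropy. The result is Eq. (20), together with Eq. (15). We then use it to correct the exponents of Ref. [9] and to find effects that are absent at one loop. As in the work we extend, the statements concern coefficients of the perturbative RG expansion.

Section II defines the model. Section III contains the two-loop calculation, and Sec. IV treats the fixed points. The exponents are derived in Sec. V and reviewed in Sec. VI. The angular averages for the uniaxial model are given in the Appendix.

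## II. Field theoretic description of the model

In integer dimension $d\ge2$, the scalar obeys

$$\partial_t\theta+\mathbf v\cdot\nabla\theta=\nabla\cdot\kappa_0\nabla\theta+f. \tag{1}$$

Here $\kappa_0$ is a positive diffusivity matrix and $f$ is a large-scale random force. The velocity is Gaussian, with

$$\langle v_i(t,\mathbf x)v_j(0,0)\rangle=\int_{\mathbf k}T_{ij}(\hat{\mathbf k})\,e^{-\lambda_k|t|+i\mathbf k\cdot\mathbf x},\qquad \int_{\mathbf k}\equiv\frac{C_0}{S_d}\int_{k>m}\frac{d^dk}{k^{d-2+2\varepsilon}}. \tag{2}$$

In this formula $\lambda_k=\lambda_0k^{2-\eta}$, $S_d$ is the area of the unit sphere, and $m=1/L$ is the infrared cutoff.

The matrix $T(\hat{\mathbf k})$ is real, symmetric, continuous, even and transverse. It is positive definite on the plane normal to $\mathbf k$, and otherwise arbitrary. The isotropic case is $T=P\equiv1-\hat{\mathbf k}\hat{\mathbf k}$. References [8,9] use

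$$T=[1+\alpha_1(\mathbf n\cdot\hat{\mathbf k})^2]P+\alpha_2\,P\mathbf n\,P\mathbf n, \tag{3}$$

where $\mathbf n$ is a unit vector.

We need the renormalization of the operators $F(\nabla\theta)$, where $F$ is a homogeneous polynomial of degree $N$. Set $f=0$ and $\theta=\mathbf a\cdot\mathbf x+\phi$, with $\phi$ statistically stationary and homogeneous. Define

$$(MF)(\mathbf a)=\langle F(\mathbf a+\nabla\phi)\rangle,\qquad\text{that is,}\qquad M=\langle e^{\mathbf b\cdot\nabla\phi}\rangle . \tag{4}$$

The second form is the symbol of $M$. Throughout, $\mathbf b$ stands for $\partial/\partial\mathbf a$ placed to the right of all factors $\mathbf a$.

The diagrams of $MF$ are the one-particle irreducible diagrams with one insertion of $F$ and $N$ legs at zero momentum. These define the renormalization matrix $Z_F$ [2,9]. Hence $M=M_RZ_F$, where $Z_F$ is independent of $m$ and $M_R$ is ultraviolet finite. At a fixed point $M_R\propto m^{\gamma_F^*}$, where $\gamma_F^*$ is the matrix of anomalous dimensions. Therefore

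$$\mathcal L=(-m\,\partial_mM)\,M^{-1} \tag{5}$$

is similar to $-\gamma_F^*$ there.

The effective diffusivity $K(m)$ satisfies the dissipation identity $\mathbf a\cdot K\mathbf a=M(\mathbf a\cdot\kappa_0\mathbf a)$. Identifying symmetric matrices with quadratic forms, we obtain

$$-m\,\partial_mK=\mathcal LK. \tag{6}$$

Thus the single operator $\mathcal L$ gives both the $\beta$ functions and the anomalous dimensions. We express it through $K$ by convergent integrals, following the idea of Ref. [12].

## III. Renormalization group analysis

Write $T(\hat{\mathbf k})=\sum\mathbf s\mathbf s$ and $T(\hat{\mathbf q})=\sum\mathbf s'\mathbf s'$ in terms of real transverse polarizations. Sums over polarizations are implied below. Put

$$A=\mathbf a\cdot\mathbf s,\quad B=\mathbf a\cdot\mathbf s',\quad\sigma=\mathbf q\cdot\mathbf s,\quad\tau=\mathbf k\cdot\mathbf s',\quad e_k=\mathbf k\cdot\kappa_0\mathbf k,\quad e_+=e_{\mathbf k+\mathbf q}.$$

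The two velocity modes have independent Ornstein–Uhlenbeck amplitudes $V_k,V_q$, with unit variance and rates $\lambda_k,\lambda_q$. Let $\phi_n$ be the term of order $n$ in $\mathbf v$. Iteration of Eq. (1) gives the amplitudes

- $-AX_k$ for $\phi_1$ at momentum $\mathbf k$;
- $i\Phi$ for $\phi_2$ at momentum $\mathbf k+\mathbf q$;
- $\tau\Xi$ for $\phi_3$ at momentum $\mathbf k$, built from the modes $\mathbf k,\mathbf q,-\mathbf q$.

They satisfy

$$(\partial_t+e_k)X_k=V_k,\quad(\partial_t+e_+)\Phi=\tau AV_qX_k+\sigma BV_kX_q,\quad(\partial_t+e_k)\Xi=V_q\Phi. \tag{7}$$

Introduce the denominators

$$E_k=e_k+\lambda_k,\quad W=e_++\lambda_k+\lambda_q,\quad W_k=e_++e_k+\lambda_q,\quad W_q=e_++e_q+\lambda_k. \tag{8}$$

Each equal-time moment follows from setting its time derivative to zero. First, $\langle V_kX_k\rangle=1/E_k$ and $\langle X_k^2\rangle=1/(e_kE_k)$. Next, with a prime on $H$ or $J$ denoting exchange of the two modes,

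$$\begin{aligned}
G&\equiv\langle V_kV_q\Phi\rangle=\frac1W\Big(\frac{\tau A}{E_k}+\frac{\sigma B}{E_q}\Big),\\
H&\equiv\langle X_kV_q\Phi\rangle=\frac1{W_k}\Big(G+\frac{\tau A}{e_kE_k}+\frac{\sigma B}{E_kE_q}\Big),\\
\langle\Phi^2\rangle&=\frac{\tau AH+\sigma BH'}{e_+},\qquad\langle X_k\Xi\rangle=\frac{H+G/E_k}{2e_k}.
\end{aligned}\tag{9}$$

Finally,

$$(e_k+e_q+e_+)\langle X_kX_q\Phi\rangle=H+H'+\frac{\tau A/e_k+\sigma B/e_q}{E_kE_q}.$$

Collecting the terms proportional to $\tau A$ gives $\langle X_kX_q\Phi\rangle=J+J'$, where

$$J=\frac{\tau A}{E_k(e_k+e_q+e_+)}\Big[\frac1{e_kE_q}+\frac1{W_k}\Big(\frac1W+\frac1{e_k}\Big)+\frac1{W_q}\Big(\frac1W+\frac1{E_q}\Big)\Big]. \tag{10}$$

Write $b_k=\mathbf b\cdot\mathbf k$, $b_q=\mathbf b\cdot\mathbf q$ and $b_+=b_k+b_q$. The connected terms of fourth order in $\mathbf v$ in Eq. (4) are

$$\begin{aligned}
\tfrac12\langle(\mathbf b\cdot\nabla\phi_2)^2\rangle&=\tfrac14\int_{\mathbf k}\int_{\mathbf q}b_+^2\langle\Phi^2\rangle,\\
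\langle(\mathbf b\cdot\nabla\phi_1)(\mathbf b\cdot\nabla\phi_3)\rangle&=-\int_{\mathbf k}\int_{\mathbf q}\tau A\,b_k^2\langle X_k\Xi\rangle,\\
\tfrac12\langle(\mathbf b\cdot\nabla\phi_1)^2(\mathbf b\cdot\nabla\phi_2)\rangle&=\tfrac12\int_{\mathbf k}\int_{\mathbf q}AB\,b_kb_qb_+\langle X_kX_q\Phi\rangle.
\end{aligned}$$

Hence $M=1+M_1+M_2+\dots$, with symbols

$$M_1=\int_{\mathbf k}\ell_k,\qquad\ell_k=\frac{A^2b_k^2}{2e_kE_k},\qquad M_2=\int_{\mathbf k}\int_{\mathbf q}\big[\mathcal M(\mathbf k,\mathbf q)+\tfrac12\ell_k\ell_q\big], \tag{11}$$

$$\mathcal M=\frac{\tau AH}2\Big(\frac{b_+^2}{e_+}-\frac{b_k^2}{e_k}\Big)-\frac{\tau AG\,b_k^2}{2e_kE_k}+AB\,b_kb_qb_+J. \tag{12}$$

Let a dot denote $-m\partial_m$ and let $\circ$ denote the operator product. To two loops,

$$\mathcal L=\dot M_1+\dot M_2-\dot M_1\circ M_1 .$$

The dot puts one momentum, say $\mathbf k$, on the sphere $k=m$. The integrand of $\dot M_2$ is then $\mathcal M(\mathbf k,\mathbf q)+\mathcal M(\mathbf q,\mathbf k)+\ell_k\ell_q$.

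Two terms must be subtracted from it. The first is $\ell_k\circ\ell_q$, which is evaluated using

$$b_k^2\circ B^2=B^2b_k^2+4\tau Bb_k+2\tau^2.$$

The second arises when $\kappa_0$ is replaced by $K$ in $\dot M_1$, which shifts $e_k$ by $\int_{\mathbf q}\tau^2/E_q$. Together they cancel $\ell_k\ell_q$ and leave the subtraction

$$\mathcal M_\infty=\frac{\tau A^2}{2e_kE_kE_q}\Big[\frac{b_q^2}{e_q}(\tau+2Bb_k)-\tau b_k^2\Big(\frac1{e_k}+\frac1{E_k}\Big)\Big]. \tag{13}$$

Now write $K=\nu\kappa$, with a scale $\nu(m)$ to be chosen below, and define

$$u=\frac{\lambda_0m^{-\eta}}\nu,\qquad h=\frac{C_0m^{-2\varepsilon}}{\nu^2(1+u)}. \tag{14}$$

At the present accuracy we may put $\varepsilon=\eta=0$ in the two-loop term. Then $\mathcal M$ is homogeneous of degree $-4$. The substitution $q\to1/q$ turns the integral of $\mathcal M(\mathbf q,\mathbf k)$ over $q>1$ into that of $\mathcal M(\mathbf k,\mathbf q)$ over $q<1$. We obtain

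$$\boxed{\begin{aligned}
\mathcal L&=h\mathcal L_1+h^2\mathcal L_2+O(h^3),\qquad\mathcal L_1=(1+u)\langle\ell_k\rangle_\Omega,\\
\mathcal L_2&=(1+u)^2\Big\langle\int_0^\infty q\,dq\,\big[\mathcal M-\Theta(q-1)\mathcal M_\infty\big]\Big\rangle_\Omega .
\end{aligned}}\tag{15}$$

Here $k=1$, $\Theta$ is the step function, and $\langle\cdot\rangle_\Omega$ is the mean over $\hat{\mathbf k}$ and $\hat{\mathbf q}$. All denominators are now formed with $\kappa$ in place of $\kappa_0$, and with $\lambda_k=u$, $\lambda_q=uq^2$.

The integral converges:

- As $q\to\infty$, we have $G\simeq\tau A/(E_kE_q)$, $H\simeq G/e_k$ and $J\simeq H/e_q$. Thus $\mathcal M-\mathcal M_\infty=O(q^{-3})$. This cancellation verifies two-loop renormalizability directly.
- As $q\to0$, we have $\mathcal M=O(q^{-1})$.
- Near $\mathbf q=-\mathbf k$, transversality gives $\sigma,\tau=O(|\mathbf k+\mathbf q|)$. Thus $\mathcal M$ is bounded, even at $u=0$.

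For the tensor (3), $\mathcal L_1$ is the one-loop matrix of Ref. [9].

## IV. Fixed points and scaling regimes

Choose $\nu\propto m^{-\xi}$, so that $u\propto m^{\xi-\eta}$. As $m\to0$, the parameters $h$ and $u$ become constant in three cases:

$$\begin{array}{lll}
\eta>\varepsilon:&u=\infty,\quad\xi=2\varepsilon-\eta&\text{(rapid-change regime)},\\
\eta<\varepsilon:&u=0,\quad\xi=\varepsilon&\text{(frozen regime)},\\
\eta=\varepsilon:&0<u<\infty,\quad\xi=\varepsilon .&
\end{array}\tag{16}$$

These are the nontrivial regimes of Refs. [4,9], and we take $\xi>0$. On the line $\eta=\varepsilon$, the combination $h(1+u)/u^2=C_0/\lambda_0^2$ labels the fixed points independently of the renormalization scheme.

The constant factor in $\nu$ lets us set $h=\xi\bar h$ with $\bar h=O(1)$. Equation (6) becomes $\dot\kappa=\mathcal L\kappa-\xi\kappa$. Its one-loop fixed point satisfies

$$\kappa=\Psi(\kappa)\equiv\bar h(1+u)\Big\langle\frac{T(\hat{\mathbf k})}{\hat{\mathbf k}\cdot\kappa\hat{\mathbf k}+u}\Big\rangle_\Omega. \tag{17}$$

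The two-loop expansion requires a nondegenerate solution. For $u=\infty$ this is immediate, because $\Psi$ is constant. For finite $u$ we use standard arguments for maps of cones [13].

*Existence.* For $u>0$, $\Psi$ maps the set $0\le\kappa\le\Psi(0)$ into itself, so Brouwer's theorem applies.

For $u=0$, take $\operatorname{tr}\kappa=d$ and $\kappa\ge\delta$. Then $\max(\delta,\hat k_1^2)\le\hat{\mathbf k}\cdot\kappa\hat{\mathbf k}\le d$, where axis 1 belongs to the largest eigenvalue. Hence $c_1\le\Psi\le c_2\delta^{-1/2}$, with positive constants $c_{1,2}$. For small $\delta$, the map $d\,\Psi/\operatorname{tr}\Psi$ therefore preserves this convex set and has a fixed point. Since $\Psi$ is homogeneous of degree $-1$, a rescaling gives a solution of Eq. (17).

*Uniqueness.* Given two solutions, let $\zeta$ be the least number with $\kappa/\zeta\le\kappa'\le\zeta\kappa$, and suppose $\zeta>1$. The denominators in Eq. (17) obey the same two bounds. Each bound is strict on an open set of directions, unless $u=0$ and $\kappa'=\zeta^{\pm1}\kappa$. Homogeneity excludes that case. Applying $\Psi$ then gives $\kappa/\zeta<\kappa'<\zeta\kappa$, a contradiction.

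*Stability.* Let $\Pi$ be minus the derivative of $\Psi$ at the solution. It maps nonzero positive semidefinite matrices to positive definite ones, and $\Pi\kappa\le\kappa$. By the Perron–Frobenius theorem, it has a leading eigenvalue in $(0,1]$, and all other eigenvalues have smaller modulus. All eigenvalues of the stability matrix $\xi(1+\Pi)$ thus have positive real part.

The fixed point is therefore infrared stable for every admissible $T$. Denoting the solution of Eq. (17) by $\kappa^{(0)}$, its two-loop form is

$$\kappa_*=\kappa^{(0)}+\xi\kappa^{(1)},\qquad\kappa^{(1)}=\bar h^2(1+\Pi)^{-1}\mathcal L_2\kappa^{(0)}. \tag{18}$$

## V. Critical dimensions of composite operators and anomalous scaling

### A. The matrix of critical dimensions

For $S_N=\langle[\theta(\mathbf x+\mathbf r)-\theta(\mathbf x)]^N\rangle$, the operator product expansion gives [8,9]

$$S_N(\mathbf r)\simeq r^{N(1-\xi/2)}\sum_\Delta C_\Delta(\hat{\mathbf r})\,(r/L)^\Delta . \tag{19}$$

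The sum runs over the dimensions of gradient operators of degree $N,N-2,\dots$. Odd functions require an imposed mean gradient or a mixed correlator $\langle\mathbf vf\rangle$.

The dimensions of degree $N$ are the eigenvalues of $N\xi/2+\gamma_F^*$. By Eqs. (15) and (18), they are the eigenvalues of

$$\boxed{\hat\Delta=\xi\Big(\frac N2-\bar h\mathcal L_1\Big)-\xi^2\Big[\bar h^2\mathcal L_2-\bar h(1+u)\Big\langle\ell_k\,\hat{\mathbf k}\cdot\kappa^{(1)}\hat{\mathbf k}\Big(\frac1{e_k}+\frac1{E_k}\Big)\Big\rangle_\Omega\Big]+O(\xi^3)}\tag{20}$$

on homogeneous polynomials of degree $N$. The right-hand side is evaluated at $\kappa^{(0)}$.

Equation (20) holds for all $N$, $d$, $u$ and $T$. In particular, it covers all values of $\alpha_{1,2}$ in Eq. (3). For uniaxial flows we write $\Delta[N,p]$ for the axisymmetric eigenvalue that continues the isotropic operator of rank $p$.

### B. Evaluation of the radial integrals

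In the rapid-change and frozen regimes, a linear change of coordinates gives a model of the same class with the same exponents. It can be chosen, order by order in $\xi$, so that $\kappa_*=1$. Setting $\kappa=1$ therefore loses no generality in these regimes.

From now on, $\sigma$ and $\tau$ are formed with unit vectors. We also put

$$\beta=\mathbf b\cdot\hat{\mathbf k},\quad\gamma=\mathbf b\cdot\hat{\mathbf q},\quad c=\hat{\mathbf k}\cdot\hat{\mathbf q}=\cos\vartheta,\quad S=1-c^2.$$

Using the symmetries $\hat{\mathbf q}\to-\hat{\mathbf q}$ and $\hat{\mathbf k}\leftrightarrow\hat{\mathbf q}$, we have $\mathcal L_1=\frac12\langle A^2\beta^2\rangle_\Omega$ and

$$\begin{aligned}
\mathcal L_2=\big\langle&\tau^2A^2(y_1\beta^2+y_2\beta\gamma+y_3\gamma^2)+\sigma\tau AB\,[y_4(\beta^2+\gamma^2)+y_5\beta\gamma]\\
&+\tau A^2B\beta\gamma\,(r_1\gamma+r_2\beta)\big\rangle_\Omega .
\end{aligned}\tag{21}$$

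The functions $y_1,y_3,y_5,r_1$ are even in $c$, and the others are odd.

Let $D=1+2cq+q^2$. The part of $(1+u)^2q^2\mathcal M$ that is quadratic in $\mathbf b$ equals

$$\frac{\tau^2A^2}2\Big[\frac{(\beta+q\gamma)^2}D-\beta^2\Big]\qquad(u=\infty),$$

$$\frac{q\tau A\,(q\tau A+\sigma B)}{2D}\Big[\frac{(\beta+q\gamma)^2}D-2\beta^2\Big]\qquad(u=0).$$

Define

$$g(c)=\frac{\arcsin c}{\sqrt S}=\sum_{n\ge0}g_nc^{2n+1},\qquad g_n=\frac{4^n\,n!^2}{(2n+1)!},\qquad j(c)=\frac{1+cg}{2S}.$$

The odd part of $\int_0^\infty dq/D$ is $-g$. The even part of $\int_0^\infty q\,dq/D$, with its logarithm subtracted as in Eq. (15), is $cg$. Differentiation in $c$ shows that the relevant parts of $\int_0^\infty q^n\,dq/D^2$ for $n=0,1,2,3$ are

$$-\tfrac12g-cj,\qquad j,\qquad-\tfrac12g-cj,\qquad2cg+(2c^2-1)j .$$

Hence

$$\begin{array}{c|ccccc}
&y_1&y_2&y_3&y_4&y_5\\ \hline
u=\infty&\frac12cg&-g&\frac12cg&0&0\\
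u=0&\frac12j-cg&-\frac12g-cj&cg+(c^2-\frac12)j&\frac14g-\frac12cj&j
\end{array}\tag{22}$$

The cubic term can be integrated for every $u$. At $\kappa=1$, Eq. (10) has the partial fraction form

$$(1+u)^2q^2J=\frac{\tau A}{(1-u)^2}\Big[\frac{1+u}W-\frac{u(1+u)}{W_k}-\frac{2u}{W_q}+\frac{2u^2}{e_k+e_q+e_+}\Big].$$

Rescaling $q$ turns each denominator into a multiple of $D$, with $c$ replaced by $c/(1+u)$, $c/\sqrt{2(1+u)}$ or $c/2$. The logarithms generated by the two middle terms cancel. Expanding in $c$ gives

$$r_1=\sum_{n\ge0}g_n\chi_{n+1}^2c^{2n+2},\quad r_2=-\sum_{n\ge0}g_n\chi_n\chi_{n+1}c^{2n+1},\quad\chi_n=\frac{(1+u)^{-n}-u\,2^{-n}}{1-u}. \tag{23}$$

Thus $(r_1,r_2)=(cg,-g)$ at $u=0$, and $(r_1,r_2)=(\frac c2g(\frac c2),-g(\frac c2))$ at $u=\infty$.

We shall also need the mean $\bar\mu$ of $\mathcal L|\mathbf a|^N$ over the sphere $|\mathbf a|=1$. The symbol $a_ia_jb_kb_l$ contributes

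$$\frac N{d(d+2)}\big[(N+d)\delta_{ij}\delta_{kl}+(N-2)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\big].$$

A cubic symbol contributes $N(N-2)/[d(d+2)(d+4)]$ times a sum over pairings of its six indices. The six pairings that join every $a$ to a $b$ have weight $N-4$, and the other nine have weight $N+d$.

The fixed point equation $\mathcal L|\mathbf a|^2=\xi|\mathbf a|^2$ determines the total coefficient of $\delta_{ij}\delta_{kl}$. It follows that

$$\bar\mu=\frac{N(N+d)}{2(d+2)}\,\xi+\frac{N(N-2)}{d(d+2)}\,h^2\langle\mathcal K\rangle_\Omega, \tag{24}$$

$$\mathcal K=(2y_3+y_5)\Sigma_3+\frac{2(N-4)r_1\Sigma_3+(N+d)\big[(4cr_1+2r_2)\Sigma_2+(r_1+2cr_2)\Sigma_1\big]}{d+4}.$$

With $T=T(\hat{\mathbf k})$ and $T'=T(\hat{\mathbf q})$, the invariants are

$$\Sigma_1=(\operatorname{tr}T)\,\hat{\mathbf k}\cdot T'\hat{\mathbf k},\qquad\Sigma_2=\hat{\mathbf q}\cdot TT'\hat{\mathbf k},\qquad\Sigma_3=(\hat{\mathbf q}\cdot T\hat{\mathbf q})(\hat{\mathbf k}\cdot T'\hat{\mathbf k}).$$

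In $d=3$, the angular integrals reduce to $\langle cgS^n\rangle_\Omega=\langle S^n\rangle_\Omega/(2n+1)$ and to $I_n=\langle c\,g(c/2)S^n\rangle_\Omega$. Termwise integration expresses $I_n$ as a positive series in which each term is less than a quarter of the preceding one. The values are

$$I_1=0.0720432,\quad I_2=0.0404297,\quad I_3=0.0266501,\quad I_4=0.0192329.$$

The isotropic case provides a check. There $(\Sigma_1,\Sigma_2,\Sigma_3)=((d-1)S,-cS,S^2)$ and $h\simeq d\xi/(d-1)$. Equation (24) gives the following coefficients of $\xi^2$ in $\Delta[N,0]$:

- $N(N-2)(N-7)/64$ for $u=0$, $d=2$;
- $2N(N-2)(N-4)/375$ for $u=0$, $d=3$;
- $N(N-2)(0.00203N-0.00384)$ for $u=\infty$, $d=3$.

All three agree with the limits of Eqs. (4.2) and (4.8) of Ref. [5]. The function $r_1$ also reproduces the coefficient $\mathcal B$ of that paper for every $u$.

### C. The uniaxial model in three dimensions

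Consider the tensor (3) with small $\alpha_{1,2}$. Because of the invariance under linear changes of coordinates, the leading anisotropic corrections depend only on

$$\rho=\begin{cases}2\alpha_1+(3+\xi)\alpha_2,&u=\infty,\\2\alpha_1+(1+2\xi)\alpha_2,&u=0.\end{cases} \tag{25}$$

The one-loop combination $2\alpha_1+3\alpha_2$ appears in Ref. [8].

Let $\delta\Delta$ be the deviation from the isotropic exponent. The calculation in the Appendix gives, for odd $N$ and to first order in the anisotropy,

$$\begin{aligned}
u=\infty:\quad\delta\Delta[N,1]&=-\frac{2(N-1)}{875}\,\rho\,\xi\,\big[N+4-(0.1122N^2+0.8155N+1.6123)\,\xi\big],\\
u=0:\quad\delta\Delta[N,1]&=-\frac{N-1}{350}\,\rho\,\xi\,\Big[N+4-\frac{236N^2+1265N+2208}{900}\,\xi\Big].
\end{aligned}\tag{26}$$

The flatness exponent first changes at second order in the anisotropy:

$$\begin{aligned}
u=\infty:\quad\delta\Delta[4,0]&=-\frac{12}{4375}\,\rho^2\xi\,(1-1.438\,\xi),\\
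u=0:\quad\delta\Delta[4,0]&=-\frac3{700}\,\rho^2\xi\,\Big(1-\frac{881}{350}\,\xi\Big).
\end{aligned}\tag{27}$$

At equal $\xi$, the ratio of the frozen shift to the rapid-change shift in Eq. (27) is

- $\frac{25}{16}(1-1.08\,\xi)$ along $\alpha_2=0$;
- $\frac{25}{144}(1+2.25\,\xi)$ along $\alpha_1=0$.

The leading terms reproduce the opposite orderings of the two regimes found in Ref. [9]. Along both axes, the two-loop term moves the ratio toward one.

### D. An anisotropy that weakens the anomalous scaling

In Eq. (27), the one-loop term strengthens the anomaly. The following flow has the opposite effect. In $d=3$, take $T=P+\delta T$ with

$$\delta T=\alpha\,x(3x^2-1)\big[P\mathbf n\,(\hat{\mathbf k}\times\mathbf n)+(\hat{\mathbf k}\times\mathbf n)\,P\mathbf n\big],\qquad x=\hat{\mathbf k}\cdot\mathbf n,\quad|\alpha|\le1. \tag{28}$$

This flow is axisymmetric and nonhelical, and it has no mirror plane containing $\mathbf n$.

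The tensor $\delta T$ is traceless, and its off-diagonal component is $\alpha x(3x^2-1)(1-x^2)\propto P_5^2(x)$. It is thus a spin-two harmonic of degree five. The one-loop operator contains only moments of $T$ of rank at most four, so it is the same as in the isotropic flow.

First-order perturbation theory in $\mathcal L_2$ then gives $\Delta[N,0]=N\xi/2-\bar\mu$. In Eq. (24), terms linear in $\delta T$ average to zero. The quadratic terms have $\Sigma_1=0$.

Let $\parallel$ and $\perp$ denote the polarizations in the plane of $\hat{\mathbf k},\hat{\mathbf q}$ and normal to it. Then

$$\Sigma_3=S^2\,T_{\parallel\parallel}T'_{\parallel\parallel},\qquad\Sigma_2=-S\,(c\,T_{\parallel\parallel}T'_{\parallel\parallel}+T_{\parallel\perp}T'_{\parallel\perp}).$$

The addition theorem for spin-two harmonics [14] gives the mean at fixed $c$:

$$\overline{\delta T_{\parallel\parallel}\delta T'_{\parallel\parallel}+\delta T_{\parallel\perp}\delta T'_{\parallel\perp}}=C\,d^5_{22}(\vartheta)=\frac C4\,(15c^5+12c^4-18c^3-11c^2+5c+1).$$

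Here $d^5_{22}$ is a Wigner function, and $C=32\alpha^2/1155$ is the mean square of the off-diagonal component. Since $T$ is even, the first product is the even part of this polynomial and the second is the odd part. The quadratic terms are therefore

$$\Sigma_3=\tfrac C4S^2(2-13S+12S^2),\qquad\Sigma_2=-\tfrac C4\,cS(4-25S+27S^2).$$

Their contribution to $4\langle\mathcal K\rangle_\Omega/C$ is

$$\begin{aligned}
u=\infty:&\quad-\tfrac{3104}{33075}+\tfrac17\big[N(10I_2-63I_3+66I_4)+16I_2-98I_3+114I_4\big]=-0.0613-0.00076N,\\
u=0:&\quad-\tfrac{32}{46305}(22N+325).
\end{aligned}$$

With $h\simeq3\xi/2$, this yields

$$\delta\Delta[N,0]=C\,N(N-2)\,\xi^2\times\begin{cases}(2.30+0.028N)\times10^{-3},&u=\infty,\\2(22N+325)/77175,&u=0.\end{cases} \tag{29}$$

At this order the result is exact in $\alpha$. It is positive for every even $N\ge4$. In both regimes, this flow is less anomalous than the isotropic one.

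### E. Complex exponents

In $d=2$, let $\varphi$ be the polar angle of $\mathbf k$, and take

$$T=w(\varphi)P,\qquad w=1+2\operatorname{Re}\big(w_4e^{-4i\varphi}+w_8e^{-8i\varphi}\big)>0. \tag{30}$$

Fourfold symmetry allows $\kappa_*=1$ for every $u$, with $h=2\xi+O(\xi^2)$.

Use $z=a_1+ia_2$, $\partial=\partial/\partial z$ and $\omega=e^{i\varphi}$. Let $\omega'=\omega e^{i\vartheta}$ describe the direction of $\mathbf q$. With unit polarizations and an overall weight $ww'$,

$$A=\tfrac i2(\bar z\omega-z\bar\omega),\qquad\beta=\omega\partial+\bar\omega\bar\partial,\qquad\tau=-\sin\vartheta.$$

The quantities $B$ and $\gamma$ follow by $\omega\to\omega'$.

The cubic polynomials split into the span of $z^2\bar z$ and $\bar z^3$, and its complex conjugate. On the first subspace,

$$\mathcal L=\begin{pmatrix}\frac34h+h^2D_1&6\big[-\frac h8\bar w_4+h^2(\bar Y_0+\bar Y_2)\big]\\2\big[-\frac h8w_4+h^2(Y_0+Y_1)\big]&-\frac34h+h^2D_2\end{pmatrix}. \tag{31}$$

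Here $Y_0$, $Y_1$ and $Y_2$ are the coefficients in $\mathcal L_2$ of $\bar z^2\partial^2$, $\bar z^3\partial^2\bar\partial$ and $z\bar z^2\partial^3$.

The diagonal terms $D_{1,2}$ are real. Their kernels are conjugated by $\vartheta\to-\vartheta$, whereas the rotational mean of $ww'$ is even in $\vartheta$.

From Eq. (21),

$$Y_1-Y_2=\tfrac i4\big\langle ww'\omega^2\omega'^2\sin\vartheta\,[3cr_1+r_2(2+e^{-2i\vartheta})]\big\rangle_\Omega .$$

Only the part that is symmetric under $\omega\leftrightarrow\omega'$ survives the average. Hence

$$Y_1-Y_2=\tfrac12\langle ww'\omega^2\omega'^2\,cSr_2\rangle_\Omega=w_4\Gamma_2+\bar w_4w_8\Gamma_6,\qquad\Gamma_n=\langle cSr_2\cos n\vartheta\rangle_\Omega .$$

The product of the off-diagonal elements of Eq. (31) has imaginary part

$$-\tfrac32h^3\operatorname{Im}[\bar w_4(Y_1-Y_2)]+O(h^4).$$

The two cubic dimensions with the least real part are therefore complex conjugates, with

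$$\begin{aligned}
\operatorname{Re}\Delta&=\tfrac32\xi\Big(1-\sqrt{1+|w_4|^2/3}\Big)+O(\xi^2),\\
\operatorname{Im}\Delta&=\pm\frac{4\,\Gamma_6(u)\operatorname{Im}(w_8\bar w_4^2)}{\sqrt{1+|w_4|^2/3}}\,\xi^2+O(\xi^3).
\end{aligned}\tag{32}$$

It remains to show that $\Gamma_6(u)>0$ for all $0\le u\le\infty$.

At $u=0$, we have $cSr_2=-\frac12(\frac\pi2-\vartheta)\sin2\vartheta$ for $0<\vartheta<\pi$, so $\Gamma_6=1/32$. In general, Eq. (23) gives

$$\Gamma_6=\sum_{n\ge0}\chi_n\chi_{n+1}\epsilon_n,\qquad\epsilon_n=g_n(m_{n+2}-m_{n+1}),\qquad m_l=\langle c^{2l}\cos6\vartheta\rangle_\Omega=4^{-l}\binom{2l}{l-3}.$$

For $l\ge3$,

$$\frac{m_{l+1}}{m_l}=\frac{4l^2+6l+2}{4l^2+8l-32}.$$

Thus $\epsilon_0=\epsilon_{16}=0$, $\epsilon_n>0$ for $1\le n\le15$, and $\epsilon_n<0$ for $n>16$. Since $\sum\epsilon_n=1/32$, all partial sums from $n=1$ onward are positive.

Moreover, $\chi_0=1$ and $2\chi_{n+1}=\chi_n+(1+u)^{-n-1}$. By induction $\chi_n\ge(1+u)^{-n}$, so $\chi_n$ is positive and nonincreasing. Summation by parts gives $\Gamma_6>0$.

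The operator of degree one has dimension $\xi/2$, so the pair (32) dominates $S_3$. Suppose that $\operatorname{Im}(w_8\bar w_4^2)\ne0$ and that the amplitude in Eq. (19) does not vanish. Then

$$\frac{S_3}{S_2^{3/2}}\propto(r/L)^{\operatorname{Re}\Delta}\cos\big[\operatorname{Im}\Delta\,\ln(r/L)+\text{const}\big]. \tag{33}$$

The skewness grows toward small scales and oscillates in $\ln r$. At one loop the same exponent is real and doubly degenerate.

## VI. Conclusion

We have obtained the two-loop matrix of critical dimensions, Eqs. (15) and (20), for arbitrary nonhelical small-scale anisotropy and correlation time. The fixed point on which it is evaluated is unique and stable at small $\xi$. In the rapid-change and frozen regimes, only angular averages of the elementary kernel (21)–(23) remain.

For the model of Ref. [9], Eqs. (26) and (27) give explicit two-loop terms at weak anisotropy. At finite $\alpha_{1,2}$, or at intermediate $u$, the result for that model is the convergent integral (15), which we have not evaluated numerically.

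Flows without mirror planes show two additional effects. Anisotropy can weaken the anomalous scaling, Eq. (29). It can also make a leading exponent complex, Eq. (32). The oscillations sought in Ref. [9], and not found there for the tensor (3), therefore do occur in the general anisotropic model, at every correlation time.

## Appendix: Angular averages for the uniaxial model

**Choice of coordinates.** Let $Q=\mathbf n\mathbf n-\frac13$. Up to normalization, Eq. (3) reads $T=P+\delta T$ with

$$\delta T=\alpha_1(\hat{\mathbf k}\cdot Q\hat{\mathbf k})P+\alpha_2PQP.$$

The correlator is proportional to $k^{-\varsigma}$, with $\varsigma=3+\xi$ for $u=\infty$ and $\varsigma=1+2\xi$ for $u=0$. An infinitesimal stretching along $\mathbf n$ shifts $(\alpha_1,\alpha_2)$ in the direction $(-\varsigma/2,1)$. This gives Eq. (25). Since the first variation of $\Delta[4,0]$ vanishes, its second variation also depends only on $\rho$.

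We choose $(\alpha_1,\alpha_2)=(7,2)\,t$ with $t$ small, for which $\langle\delta T\rangle_\Omega=0$. The factor $t$ is omitted until the last step. The isotropic part of the fixed point equation gives

$$h=\tfrac32\xi\quad(u=\infty),\qquad h=\tfrac32\xi\,(1+\tfrac12\xi)\quad(u=0).$$

**Terms linear in $\delta T$.** The symbol has the form

$$\begin{aligned}
&x_1(aQa)b^2+x_2a^2(bQb)+x_3(ab)(aQb)\\
&\quad+(ab)\big[x_4(aQa)b^2+x_5a^2(bQb)+x_6(ab)(aQb)\big]+x_7a^2b^2(aQb).
\end{aligned}$$

A rank-two contraction $E$ of this symbol averages to $RQ/5$, where $R=\langle\sum_QQ_{ij}E_{ij}\rangle_\Omega$. The sum runs over an orthonormal basis of traceless symmetric matrices, so that

$$\sum_QQ_{ij}Q_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.$$

For our choice of $\delta T(\hat{\mathbf k})$, we have $\operatorname{tr}\delta T=12\,\hat kQ\hat k$ and $\sum_QQ\,\delta T=0$. In addition,

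$$\sum_Q(\hat q\,\delta T\,\hat q)\,\{\hat kQ\hat k,\ \hat kQ\hat q,\ \hat qQ\hat q\}=\{4S,\ 4cS,\ 4S-5S^2\}.$$

Apply $\frac12\partial_b^2$, $\frac12\partial_a^2$ and $\partial_a\cdot\partial_b$ to the quadratic part of Eq. (21), inserting $\delta T$ in either velocity line. The results are

$$\begin{aligned}
R_1&=\langle(y_1+cy_2+y_3)(5S^2-4S)\rangle_\Omega,\\
R_2&=\langle16S(y_1+cy_2+y_3)-8cS(2y_4+cy_5)-2S^2(5y_1+6y_3-5cy_4)\rangle_\Omega,\\
R_3&=\langle2S^2(5cy_2+8y_3+10cy_4+4y_5)\rangle_\Omega .
\end{aligned}$$

They determine $x_{1,2,3}$ through

$$3x_1+x_3=R_1/5,\qquad3x_2+x_3=R_2/5,\qquad4x_1+4x_2+5x_3=R_3/5.$$

Applying $\partial_a\cdot\partial_b$ to the cubic part gives a quadratic symbol with $(y_1,\dots,y_5)=(0,2r_2,r_1,r_2,4r_1)$. The same three equations hold for it, with $(x_1,x_2,x_3)$ replaced by

$$\big(7x_4+2x_7,\quad7x_5+2x_7,\quad4x_4+4x_5+12x_6+4x_7\big).$$

The contraction $\frac14\partial_a^2\partial_b^2$ supplies the last equation:

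$$10(x_4+x_5)+9x_6+25x_7=\tfrac15\langle r_1(8S+2S^2)+cr_2(4S+20S^2)\rangle_\Omega .$$

**Solutions.** At one loop, $(R_1,R_2,R_3)=(0,4,0)$ and $(x_1,x_2,x_3)=(16,44,-48)/105$.

At two loops with $u=\infty$, $(R_1,R_2,R_3)=(0,-88,-16)/75$, and

$$\begin{aligned}
7875\,(x_1,x_2,x_3)&=(-304,-920,912),\\
210\,(x_4,x_5,x_6,x_7)&=(I_2-12I_1,\ 16I_2-72I_1,\ 60I_1-2I_2,\ 12I_1-38I_2).
\end{aligned}$$

In this case $\rho=(20+2\xi)t$.

At two loops with $u=0$, $(R_1,R_2,R_3)=(40,-964,272)/225$. The condition $\kappa_*=1$ requires the total $R_1$ to vanish, so we shift $\alpha_1$ to $(7+8h/15)t$. Through $\mathcal L_1$, this adds $(-40,80,0)/225$ to the two-loop values. Then $\rho=(16+28\xi/5)t$, and

$$23625\,(x_1,\dots,x_7)=(-4352,-10540,13056,-776,-2216,2372,148).$$

**Matrix elements.** Add the one-loop and two-loop coefficients with weights $h$ and $h^2$, and put $\bar x_i=x_i+(N-2)x_{i+3}$ for $i=1,2,3$. The diagonal element on $(\mathbf n\cdot\mathbf a)|\mathbf a|^{N-1}$ is

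$$\mathcal V_{11}=\tfrac2{15}(N-1)\big[2(N+2)(\bar x_1+\bar x_2)+(2N+3)\bar x_3+(N+2)(2N-1)x_7\big].$$

The relation $\delta\Delta[N,1]=-t\,\mathcal V_{11}$ gives Eq. (26). The exact polynomial in its first line is

$$\tfrac1{50}(31N+110)+\tfrac34(N-3)(N+4)I_1+\tfrac1{16}(23N^2+56N+24)I_2 .$$

For $N=4$, the elements between $|\mathbf a|^4$ and $|\mathbf a|^2(aQa)$ are

$$\mathcal V_{20}=4(5\bar x_1+2\bar x_2+3\bar x_3+10x_7),\qquad\mathcal V_{02}=\tfrac{28}{45}(2\bar x_1+5\bar x_2+3\bar x_3+10x_7).$$

Second-order perturbation theory and Eq. (24) give

$$\delta\Delta[4,0]=-t^2\Big[\frac{\mathcal V_{02}\mathcal V_{20}}{\Delta[4,2]-\Delta[4,0]}+\frac8{15}h^2\langle\mathcal K\rangle_\Omega\Big].$$

The denominator is the isotropic gap [5]. It equals $\frac65\xi(1-0.1110\,\xi)$ for $u=\infty$ and $\frac65\xi(1-\frac{11}{25}\xi)$ for $u=0$.

In $\mathcal K$, both velocity lines carry $\delta T$. Averaging over rotations gives

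$$(\Sigma_1,\Sigma_2,\Sigma_3)=\tfrac2{15}\big(S(60c^2-12),\ -cS(25c^2+3),\ S^2(25c^2+1)\big).$$

Hence $\langle\mathcal K\rangle_\Omega=0.06984$ for $u=\infty$ and $-1088/55125$ for $u=0$. Expressing $t$ through $\rho$ yields Eq. (27).
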